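\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Failure of partial regularity for the half-harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that partial regularity fails for the gradient flow of the $\dot H^{1/2}$ seminorm of sphere-valued maps in every dimension $m\geq2$. For every $T>0$ there are data of arbitrarily small energy whose weak solution is unique in the energy class and is discontinuous at every point of $\R^m\times[0,T]$. We also show that no monotonicity formula of Struwe's type can hold for this flow, and that small energy regularity fails for the Ginzburg--Landau approximation of the $\dot H^s$ flow whenever $s<\frac m{m+1}$.
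\end{abstract}

\maketitle

\section{Introduction}

Fractional harmonic maps, the critical points of the Gagliardo seminorm under a manifold constraint, go back to Da Lio and Rivi\`ere \cite{DLR}. For sphere targets their partial regularity is well understood \cite{MS,MPS}. They are the steady states of two different evolutions. The first is the $L^2$ gradient flow of the seminorm,
\begin{equation}\label{eq: gradient flow}
\partial_tu+(-\Delta)^su\perp T_u\Sp^\ell\qquad\text{in }\R^m\times(0,+\infty),
\end{equation}
and the second is $(\partial_t-\Delta)^su\perp T_u\Sp^\ell$. The second one has a monotonicity formula. Using it, Hyder, Segatti, Sire and Wang \cite{HSSW} proved for $s=\frac12$ that every finite energy datum launches a solution which is smooth outside a closed null set. This is the analogue of the theorem of Chen and Struwe \cite{Struwe88,CS} on the harmonic map flow. Badran and Cozzi \cite{BC} extended the underlying small energy estimate to all $s\in(0,1)$, and Du, Huang, Schikorra and Wang \cite{DHSW} proved partial regularity of stationary solutions.

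\medskip

Much less is known about \eqref{eq: gradient flow}. Global weak solutions were constructed in \cite{SSW}. For $s=\frac12$ and one-dimensional domains, regularity was studied by Wettstein \cite{Wettstein} and by Struwe \cite{Struwe24}, who related the equation to the Plateau problem, and infinite-time blow-up was found in \cite{SWZ}. In higher dimensions, Kim, Nowak and Sire \cite{KNS} obtained higher differentiability when the scaled energy is small on all balls and at all times. Whether \eqref{eq: gradient flow} has partially regular solutions for $m\geq2$ has remained open. In \cite{HSSW,BC,DHSW} the obstacle is identified as the lack of a monotonicity formula.

\medskip

We show that for the half-harmonic map flow, $s=\frac12$, the answer is negative. Theorem~\ref{thm: main} provides small data for which there is exactly one solution in the energy class, and this solution is nowhere continuous. It follows from Theorem~\ref{thm: shell}, which inserts into any smooth circle-valued solution a thin spherical shell across which the map winds once around the circle. The energy of the shell is proportional to its area, while its speed is proportional to its thickness. A shell can therefore be arbitrarily cheap and arbitrarily long-lived at the same time. Theorem~\ref{thm: GL} shows, by a simpler argument, that the small energy estimate also fails for other values of $s$.

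\medskip

The main point of the proof is to keep the solution smooth for a time of order one, although a shell of thickness $\la$ evolves naturally on the time scale $\la$. We rewrite the flow in terms of an operator $B$ which is bounded below and which gains a derivative on functions oscillating in the outward normal direction. The first property gives a stability estimate that is uniform in $\la$, and the second gives approximate solutions of any order. Combining these two steps is the strategy of de Mottoni and Schatzman \cite{dMS} and of Alikakos, Bates and Chen \cite{ABC} for phase field equations. The profile of the shell is the degree one half-harmonic map from the line to the circle \cite{MS}. We pass to weak solutions by a relative energy argument, of the kind used in \cite{DS} for the Landau--Lifshitz--Gilbert equation.

\subsection{Main results}

Let $\Lambda=(-\Delta)^{1/2}$, with kernel $K(h)=c_m|h|^{-m-1}$, and set
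\[
\Q(f,g)(x)=\int_{\R^m}(f(x)-f(y))\cdot(g(x)-g(y))K(x-y)\,dy,\qquad q(u)=\tfrac12\Q(u,u).
\]
The energy is $E(u)=\frac12\int q(u)=\frac12\|\Lambda^{1/2}u\|_{L^2}^2$. For $s=\frac12$, equation \eqref{eq: gradient flow} reads
\begin{equation}\label{eq: flow}
\partial_tu+\Lambda u=q(u)u,\qquad |u|=1.
\end{equation}
We regard $\Sp^1\subset\C$ as a great circle of $\Sp^\ell$, so that $1\in\Sp^\ell$.

An \emph{energy solution} on $[0,T]$ with datum $u_0\in1+H^{1/2}(\R^m)$ is a map $u\colon\R^m\times[0,T]\to\Sp^\ell$ with $u-1\in L^\infty_tH^{1/2}_x$, $\partial_tu\in L^2_{t,x}$ and $u(0)=u_0$, which for a.e.\ $t$ satisfies \eqref{eq: flow} against test functions in $H^{1/2}\cap L^\infty$, together with
\begin{equation}\label{eq: energy inequality}
E(u(t))+\int_0^t\|\partial_tu\|_{L^2}^2\leq E(u_0).
\end{equation}
By lower semicontinuity, \eqref{eq: energy inequality} then holds for every $t$. A \emph{smooth solution} is an $\Sp^1$-valued solution with $u-1\in C^\infty([0,T];H^\infty(\R^m))$. Smooth solutions satisfy \eqref{eq: energy inequality} with equality. We denote by $\mathcal X_T$ the closure in $1+H^{1/2}(\R^m)$ of the set of initial values of smooth solutions on $[0,T]$. It contains the constant map $1$.

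\begin{theorem}\label{thm: main}
Let $m\geq2$, $\ell\geq1$ and $T>0$. For every $u_0$ in a dense $G_\delta$ subset of $\mathcal X_T$, and in particular for some $u_0$ of arbitrarily small energy, the following holds.
\begin{enumerate}
\item[(i)] There is exactly one energy solution $u\colon\R^m\times[0,T]\to\Sp^\ell$ of \eqref{eq: flow} with datum $u_0$. It is a limit of smooth solutions in $C([0,T];H^{1/2})$ and satisfies \eqref{eq: energy inequality} with equality.
\item[(ii)] For every $t\in[0,T]$ and every nonempty open set $O\subset\R^m$, the essential range of $u(\cdot,t)$ on $O$ is the whole circle $\Sp^1$.
\end{enumerate}
In particular, no representative of $u$ is continuous at any point of $\R^m\times[0,T]$.
\end{theorem}

\begin{remark}
The classical harmonic map flow also has everywhere discontinuous weak solutions, namely the harmonic maps of Rivi\`ere \cite{Riviere}. There, the same datum also launches a partially regular solution. By (i), no such choice is available here. Our data are not smooth, and we leave open what happens for smooth data.
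\end{remark}

To state the second result, fix a sphere $\Sigma=\partial B_\rho(x_0)$ with $\rho\leq1$. On the collar $\{|r|<\rho/2\}$ we use the coordinates $r=|x-x_0|-\rho$ and $y\in\Sigma$, and we extend functions on $\Sigma$ so that they do not depend on $r$. Fix a cutoff $0\leq\chi(r)\leq1$ supported in the collar and equal to $1$ near $\Sigma$. For $\la>0$ and $\zeta\colon\Sigma\times[0,T]\to\{\Im\zeta>0\}$ we put
\begin{equation}\label{eq: omega}
\omega_\zeta=\frac{r+\la\chi\bar\zeta}{r+\la\chi\zeta}=1+aZ,\qquad a=-2i\la\Im\zeta,\qquad Z=\frac{\ch i}{r+\la\chi\zeta},
\end{equation}
with $Z=0$ outside the collar. Thus $\omega_\zeta$ winds once around $\Sp^1$ across a layer of thickness $\la$.

\begin{theorem}\label{thm: shell}
Let $b$ be a smooth solution of \eqref{eq: flow} on $[0,T]$. There is a smooth $\zeta_0\colon\Sigma\times[0,T]\to\{\Im\zeta>0\}$, and for all small $\la>0$ there is a smooth solution $u^\la$ on $[0,T]$, such that
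\[
\lim_{\la\to0}\ \sup_{\R^m\times[0,T]}|u^\la-b\,\omega_{\zeta_0}|=0,\qquad
\limsup_{\la\to0}\|u^\la(0)-b(0)\|_{H^{1/2}}^2\leq C_m\rho^{m-1}.
\]
\end{theorem}

\begin{remark}
A monotonicity formula of Struwe's type would bound the scaled energy $R^{1-m}\int_{B_R(x)}q(u(T))$, for all $R\leq1$, by $C(T)E(u(0))$. Take $b\equiv1$. Then $\Im\zeta_0\equiv1$ by \eqref{eq: ODE} below, and pairs of points of the shell at distance comparable to $\la$ give $\int_{B_{2\rho}(x_0)}q(u^\la(T))\geq c_m\rho^{m-1}$. Since $E(u^\la(0))\leq C_m\rho^{m-1}$ for small $\la$, and $\rho$ is arbitrary, no such bound holds when $m\geq2$.
\end{remark}

\begin{remark}
In $\R^3$ there are explicit shells. If $\Re\beta>0$, the harmonic extension of $(|x|^2+\beta^2)^{-1}$ is $(|x|^2+(z+\beta)^2)^{-1}$. A direct computation then shows that
\[
u=\frac{|x|^2+\bar\beta^2}{|x|^2+\beta^2}\quad\text{solves \eqref{eq: flow} whenever}\quad\frac{d}{dt}\beta^2=2\Re\beta .
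\]
For $\beta=\la+i\rho$ with $\la\ll\rho$ this is a shell of radius $\rho$, with lifetime of order $\rho^2/\la$. A similar pole ansatz is known for half-wave maps \cite{BKL}.
\end{remark}

Our last result concerns the Ginzburg--Landau approximation of \eqref{eq: gradient flow},
\begin{equation}\label{eq: GL}
\partial_tu+(-\Delta)^su=\eps^{-2s}(1-|u|^2)u .
\end{equation}
It shows that \cite[Theorem 1]{BC} has no counterpart for this equation.

\begin{theorem}\label{thm: GL}
Let $m\geq2$, $0<s<\frac m{m+1}$ and $T,\eta>0$. There are $\rho\in(0,\eta)$, $\eps_0>0$ and a smooth $u_0\colon\R^m\to\Sp^2$, constant outside $B_{4\rho}$ and with $[u_0]_{H^s}^2\leq\eta$, such that the following holds. For all $\eps\leq\eps_0$ and $t\in[0,T]$, the first component $w$ of the solution of \eqref{eq: GL} with datum $u_0$ satisfies
\[
|\{w(\cdot,t)\geq\tfrac12\}\cap B_{4\rho}|\geq c_m\rho^m,\qquad |\{w(\cdot,t)\leq-\tfrac12\}\cap B_{4\rho}|\geq c_m\rho^m .
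\]
In particular $\sup_{B_{4\rho}}|\nabla u(\cdot,t)|\geq1/(8\eta)$.
\end{theorem}

\subsection{Smooth solutions}\label{sec: local}

Fix an integer $n>\frac m2+1$. The form $\Q$ is the bilinear Fourier multiplier with symbol $|\xi|+|\xi'|-|\xi+\xi'|$, which lies between $0$ and $2\min(|\xi|,|\xi'|)$. Hence
\begin{equation}\label{eq: tame}
\|\Q(f,g)\|_{H^{n'}}\leq C\big(\|f\|_{H^{n'}}\|g\|_{H^n}+\|f\|_{H^n}\|g\|_{H^{n'}}\big),\qquad n'\geq n .
\end{equation}
By Duhamel's formula, $\partial_tu+\Lambda u=q(u)u$ is therefore locally well posed in $1+H^n$, and a solution with datum in $1+H^\infty$ stays smooth as long as $\|u-1\|_{H^n}$ stays bounded. The constraint $|u|=1$ is preserved, because $(\partial_t+\Lambda)(|u|^2-1)=2q(u)(|u|^2-1)$.

We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ pairing and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\section{The half-harmonic map flow}

In Sections~\ref{sec: B}--\ref{sec: exact} the solution $b$, the sphere $\Sigma$ and the time $T$ are fixed. Constants may depend on them, but never on $\la$.

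\subsection{The operator $B$}\label{sec: B}

Choose a smooth compactly supported vector field $\nu$ with $|\nu|\leq1$ and $\nu=\nabla r$ on the collar. Define
\[
B=\Lambda+i\nu\cdot\nabla+ic,\qquad c=\tfrac12\operatorname{div}\nu .
\]
This operator is symmetric and has principal symbol $|\xi|-\nu\cdot\xi\geq0$. Since $\langle D\rangle-\Lambda$ is bounded on $L^2$, the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Hormander} gives
\begin{equation}\label{eq: Garding}
\langle Bw,w\rangle\geq-C\|w\|_{L^2}^2 .
\end{equation}
If $|u|=1$, then $\bar u\,i\nu\cdot\nabla u$ is real. The residual of a circle-valued map $u$ can thus be written in two ways:
\[
\Res(u)=\Im\big(\bar u(\partial_tu+\Lambda u)\big)=\Im\big(\bar u(\partial_tu+Bu)\big)-c .
\]
The map solves \eqref{eq: flow} if and only if $\Res(u)=0$. In general,
\begin{align}
\partial_tu+\Lambda u&=\big(q(u)+i\Res(u)\big)u,\label{eq: Lambda form}\\
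\partial_tu+Bu&=\big(\mu(u)+ic+i\Res(u)\big)u,\qquad \mu(u)=\Re(\bar uBu).\label{eq: B form}
\end{align}
On a shell $q(u)$ is of size $1/\la$, whereas $\mu(u)$ will be bounded. The derivative of $\psi\mapsto\Res(ue^{i\psi})$ at $0$, for real $\psi$, is $\partial_t+L_u$, where
\[
L_u\psi=\Re\big(\bar u[B(u\psi)-\psi Bu]\big)=\Re\big(\bar u[\Lambda(u\psi)-\psi\Lambda u]\big).
\]

We write $f_\Sigma$ for the restriction of $f$ to $\Sigma$. Let $G=\bar bBb$, and define $\zeta_0$ by the real-linear ordinary differential equation
\begin{equation}\label{eq: ODE}
\D\zeta_0=0,\quad\zeta_0(\cdot,0)=i,\qquad\text{where}\quad\D\zeta=\partial_t\bar\zeta+iG_\Sigma\Im\zeta .
\end{equation}
Since $\partial_t\Im\zeta_0=\Re G_\Sigma\,\Im\zeta_0$, the function $\Im\zeta_0$ is bounded below by a positive constant.

\subsection{Conormal families}

We measure regularity across $\Sigma$ separately for positive and for negative frequencies. Let $\hat w(\xi,y,t)$ denote the Fourier transform in $r$. For integers $k,l$, let $I^{k,l}$ be the Fr\'echet space of distributions $w$ such that $(1-\chi)w\in C^\infty([0,T];H^\infty)$ and, for all $j$ and $\alpha$,
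\[
|\partial_\xi^j\partial_{y,t}^\alpha\widehat{\chi w}|\leq C_{j,\alpha}
\begin{cases}\langle\xi\rangle^{-k-1-j}&\text{if }\xi\geq0,\\ \langle\xi\rangle^{-l-1-j}&\text{if }\xi\leq0.\end{cases}
\]
These are distributions conormal to $\Sigma$, as in \cite[Section 18.2]{Hormander}.

Let $\A^{k,l}$ be the set of families $w=(w_\la)$, defined for small $\la$, such that $\la^{N+\delta}w_\la$ is bounded in $I^{k+N,l+N}$ for all integers $N\geq0$ and all $\delta>0$. In other words, the bounds above hold with the extra factor $C\la^{-\delta}\langle\la\xi\rangle^{-N}$, and the seminorms of $(1-\chi)w$ are $O(\la^{-\delta})$. An index $\infty$ means the intersection over all finite values, and $\A^k=\A^{k,k}$. Finally, $\A^\infty(\Sigma)$ consists of the families of functions on $\Sigma\times[0,T]$ all of whose derivatives are $O(\la^{-\delta})$ for every $\delta>0$. Up to logarithms, elements of $\A^0$ behave like bounded functions and elements of $\A^1$ like Lipschitz functions.

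The following rules are proved in Appendix~\ref{app: calculus}.

\begin{lemma}\label{lem: calculus}
\begin{enumerate}
\item[(a)] We have $\la\A^{k,l}\subset\A^{k+1,l+1}$, $\overline{\A^{k,l}}=\A^{l,k}$, $\partial_t\A^{k,l}\subset\A^{k,l}$ and $\A^{k,l}=\A^{k,\infty}+\A^{\infty,l}$. If $w\in\A^0$, then $\|w(t)\|_{L^\infty}\leq C_\delta\la^{-\delta}$ and $\|w(t)\|_{H^j}\leq C_{\delta,j}\la^{-j-\delta}$ for $j\geq0$, uniformly in $t$.
\item[(b)] If $p=\min(k+l',k'+l)\geq-1$, then $\A^{k,l}\A^{k',l'}\subset\A^{n_+,n_-}$, where
\[
n_+=\min(k,k',k+k',p),\qquad n_-=\min(l,l',l+l',p).
\]
If $\phi\in\la^j\A^1$ with $j\geq1$, then $e^{i\phi}-1-i\phi\in\la^{2j}\A^1$.
\item[(c)] We have $B\A^{k,l}\subset\A^{k+1,l-1}$. For $f\in\A^{\infty,0}$ there is $g\in\A^{\infty,1}$ with $g_\Sigma=0$ and $Bg-f\in\A^1$.
\item[(d)] For real $f\in\A^1$ there is a real $\psi\in\A^2$ with $\partial_t\psi+L_b\psi=f$.
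\item[(e)] Let $\zeta\in\zeta_0+\la\A^\infty(\Sigma)$ and let $Z$ be as in \eqref{eq: omega}. Then $Z\in\A^{-1,\infty}$. If $f\in\A^1$, then $f_\Sigma\in\A^\infty(\Sigma)$ and $(f-f_\Sigma)\bar Z\in\A^0$. If $f\in\A^{0,\infty}$, there is $h\in\A^\infty(\Sigma)$ with $(f-h)\bar Z\in\A^{-1,0}$.
\end{enumerate}
\end{lemma}

By (b), the classes $\A^0$, $\A^1$ and $\A^{0,\infty}$ are algebras, and
\begin{equation}\label{eq: products}
\A^{0,\infty}\A^{-1,\infty}\subset\A^{-1,\infty},\qquad\A^{0,\infty}\A^1\subset\A^{0,1},\qquad\A^{-1,\infty}\A^2\subset\A^{-1,1}.
\end{equation}

\subsection{Approximate solutions}

We call $(\phi,\zeta)$ \emph{admissible} if $\phi\in\la\A^1$ is real and $\zeta\in\zeta_0+\la\A^\infty(\Sigma)$. For such a pair we set
\[
v=b\,\omega_\zeta=b+abZ,\qquad \Res(\phi,\zeta)=\Res(ve^{i\phi}).
\]
Lemma~\ref{lem: calculus} and \eqref{eq: products} give
\begin{equation}\label{eq: v}
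v-b\in\la\A^{-1,\infty}\subset\A^{0,\infty},\qquad B(v-b)\in\la\A^0,\qquad B(vf)\in\A^0\quad\text{for }f\in\A^1 .
\end{equation}

\begin{lemma}[Variation of the residual]\label{lem: variation}
We have $\Res(0,\zeta_0)\in\la\A^0$. Moreover, let $(\phi,\zeta)$ be admissible, let $j\geq1$, let $\psi\in\la^j\A^1$ be real, and let $\zeta'-\zeta\in\la^j\A^\infty(\Sigma)$. Then, modulo $\la^{j+1}\A^0$,
\[
\Res(\phi+\psi,\zeta')\equiv\Res(\phi,\zeta)+\partial_t\psi+L_v\psi+2\la\Im\big(\bar Z\,\D(\zeta'-\zeta)\big).
\]
\end{lemma}

\begin{proof}
We have $\Im(\bar\omega_\zeta\partial_t\omega_\zeta)=2\la\Im(\bar Z\partial_t\bar\zeta)$ and $\bar vBb=G+\bar a\bar ZG$. Since $\Res(b)=0$, it follows that
\begin{equation}\label{eq: R0}
\Res(0,\zeta)=2\la\Im(\bar Z\,\D\zeta)+2\la\Im\zeta\,\Re\big((G-G_\Sigma)\bar Z\big)+\Im\big(\bar vB(v-b)\big).
\end{equation}
The last two terms lie in $\la\A^0$, by Lemma~\ref{lem: calculus}(e) and \eqref{eq: v}. The first term vanishes for $\zeta=\zeta_0$. This proves the first claim.

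Put $g=e^{i\phi}-1\in\la\A^1$. Then
\begin{equation}\label{eq: R1}
\Res(\phi,\zeta)=\Res(0,\zeta)+\partial_t\phi+\Im\big(\bar v\,[\,\bar gBv+(1+\bar g)B(vg)\,]\big),
\end{equation}
and the square bracket lies in $\la\A^0$. Replacing $\phi$ by $\phi+\psi$ changes $g$ by $i\psi$ modulo $\la^{j+1}\A^1$. By \eqref{eq: v}, this changes \eqref{eq: R1} by $\partial_t\psi+L_v\psi$ modulo $\la^{j+1}\A^0$.

Next replace $\zeta$ by $\zeta'$, and denote the new quantities by a prime. Then
\[
Z'=(1+\kappa)Z,\qquad \kappa=-(\zeta'-\zeta)\la Z'\in\la^j\A^{0,\infty}.
\]
Hence $v'-v\in\la^{j+1}\A^{-1,\infty}\subset\la^j\A^{0,\infty}$. By \eqref{eq: products} and Lemma~\ref{lem: calculus}(c), both $B(v'-v)$ and $B((v'-v)g)$ lie in $\la^{j+1}\A^0$, for any $g\in\la\A^1$. So the last term of \eqref{eq: R1} and the last two terms of \eqref{eq: R0} change by elements of $\la^{j+1}\A^0$. The first term of \eqref{eq: R0} changes by
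\[
2\la\Im\big(\bar Z\,\D(\zeta'-\zeta)\big)+2\Im\big(\bar\kappa\,\la\bar Z\,\D\zeta'\big).
\]
The second summand lies in $\la^{j+1}\A^0$, because $\la\bar Z\in\A^0$ and $\D\zeta'\in\la\A^\infty(\Sigma)$.
\end{proof}

The next lemma inverts $\partial_t+L_v$ up to a smaller error and up to the space
\[
\K=\{\la\Im(h\bar Z):h\in\A^\infty(\Sigma)\}.
\]
The elements of $\K$ correspond to translations and dilations of the profile of the shell.

\begin{lemma}[The linear problem]\label{lem: linear}
Let $\zeta\in\zeta_0+\la\A^\infty(\Sigma)$. For every real $R\in\A^0$ there is a real $\psi\in\A^1$ such that $\partial_t\psi+L_v\psi-R\in\K+\la\A^0$.
\end{lemma}

\begin{proof}
We use repeatedly that, by Lemma~\ref{lem: calculus}(e) and $\bar v=\bar b+\bar a\bar b\bar Z$,
\begin{equation}\label{eq: reduce}
\Re(\bar vH)-\Re(\bar bH)\in\K+\la\A^0\subset\K+\A^1\qquad\text{for }H\in\A^1 .
\end{equation}

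\emph{Step 1.} Write $vR=f_++f_-$ with $f_+\in\A^{0,\infty}$ and $f_-\in\A^{\infty,0}$. By Lemma~\ref{lem: calculus}(c) there is $g\in\A^{\infty,1}$ with $g_\Sigma=0$ and $Bg-2f_-\in\A^1$. Set $\psi_1=2\Re(\bar vg)$. Since $g_\Sigma=0$, we have $\bar a\bar b\bar Zg\in\la\A^0$, so $\psi_1\in\A^1$.

Now $v\psi_1=g+v^2\bar g$. Here $v^2\bar g\in\A^{0,\infty}$, so $B(v^2\bar g)\in\A^1$. Also $Bv\in\A^1$ by \eqref{eq: v}. Therefore $L_v\psi_1=2\Re(\bar vf_-)+\Re(\bar vH)$ for some $H\in\A^1$. By \eqref{eq: reduce},
\[
\partial_t\psi_1+L_v\psi_1-R\in-R'+\K+\A^1,\qquad\text{where}\quad R'=R-2\Re(\bar vf_-).
\]

\emph{Step 2.} We claim that $R'\in\K+\A^1$. We have $vR'=f_+-v^2\overline{f_-}\in\A^{0,\infty}$, so $F=\omega_\zeta R'$ belongs to $\A^{0,\infty}$. Since $R'=F+\bar a\bar ZF$, Lemma~\ref{lem: calculus}(e) gives $h\in\A^\infty(\Sigma)$ with $R'-\bar ah\bar Z\in\A^{0,1}$. Moreover $a\bar hZ\in\A^{0,\infty}$. Thus $R'-2\Re(\bar ah\bar Z)$ belongs to $\A^{0,1}$. Being real, it also belongs to $\A^{1,0}$, and hence to $\A^1$. This proves the claim.

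\emph{Step 3.} By the first two steps, there is a real $f\in\A^1$ with $\partial_t\psi_1+L_v\psi_1-R\in-f+\K$. Let $\psi_2\in\A^2$ solve $\partial_t\psi_2+L_b\psi_2=f$. By \eqref{eq: products} we have $(v-b)\psi_2\in\la\A^{-1,1}$, so $B((v-b)\psi_2)\in\la\A^0$. Together with \eqref{eq: v}, this gives
\[
L_v\psi_2\in\Re(\bar vH)+\la\A^0,\qquad H=B(b\psi_2)-\psi_2Bb\in\A^1 .
\]
Since $\Re(\bar bH)=L_b\psi_2$, \eqref{eq: reduce} shows that $\partial_t\psi_2+L_v\psi_2\in f+\K+\la\A^0$. We take $\psi=\psi_1+\psi_2$.
\end{proof}

\begin{lemma}[Approximate solutions]\label{lem: approximate}
For every $J\geq1$ there is an admissible pair with $\zeta(\cdot,0)=i$ and $\Res(\phi,\zeta)\in\la^J\A^0$.
\end{lemma}

\begin{proof}
For $J=1$ take $(0,\zeta_0)$. Suppose that $\Res(\phi,\zeta)\in\la^j\A^0$. Lemma~\ref{lem: linear}, applied to $R=-\la^{-j}\Res(\phi,\zeta)$, gives $\psi\in\la^j\A^1$ and $h\in\la^j\A^\infty(\Sigma)$ such that
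\[
\Res(\phi,\zeta)+\partial_t\psi+L_v\psi\in\la\Im(h\bar Z)+\la^{j+1}\A^0 .
\]
Define $\zeta'$ by the linear equation $2\D(\zeta'-\zeta)=-h$ with $\zeta'(\cdot,0)=i$. Then $\zeta'-\zeta\in\la^j\A^\infty(\Sigma)$, and Lemma~\ref{lem: variation} gives $\Res(\phi+\psi,\zeta')\in\la^{j+1}\A^0$.
\end{proof}

\subsection{Exact solutions}\label{sec: exact}

\begin{proof}[Proof of Theorem~\ref{thm: shell}]
Let $n$ be as in Section~\ref{sec: local}, and take $J=2+(2n+1)(n+1)$. Let $U=ve^{i\phi}$ be given by Lemma~\ref{lem: approximate}. By \eqref{eq: v} we have $U-1\in\A^0$ and $BU-Bb\in\la\A^0$. Hence, uniformly in $t$,
\begin{equation}\label{eq: U}
\|BU\|_{L^\infty}\leq C,\quad\|U-1\|_{H^n}\leq C\la^{-n-1},\quad\|\Res(U)U\|_{H^j}\leq C\la^{J-j-1}\quad(0\leq j\leq n).
\end{equation}
Let $u$ be the local smooth solution with $u(0)=U(0)$, and set $w=u-U$. We work on the maximal subinterval $[0,T_*)$ of $[0,T]$ on which $u$ exists and $\|w\|_{H^n}<1$.

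On this interval $|\mu(u)|+|\mu(U)|\leq2|BU|+|Bw|\leq C$. Since $|u|=|U|=1$, we have $\Re(\bar wu)=-\Re(\bar wU)=\frac12|w|^2$. Subtracting the two instances of \eqref{eq: B form} and using \eqref{eq: Garding}, we obtain
\begin{align*}
\frac12\frac d{dt}\|w\|_{L^2}^2&=-\langle Bw,w\rangle+\frac12\int(\mu(u)+\mu(U))|w|^2-\langle i\Res(U)U,w\rangle\\
&\leq C\|w\|_{L^2}^2+C\la^{2J-2}.
\end{align*}
The constant does not depend on $\la$, so $\|w\|_{L^2}\leq C\la^{J-1}$.

For the higher norm we subtract the two instances of \eqref{eq: Lambda form}. By \eqref{eq: tame} and \eqref{eq: U}, with $M=C\la^{-2n-2}$,
\[
\frac12\frac d{dt}\|w\|_{H^n}^2+\|\Lambda^{1/2}w\|_{H^n}^2\leq M\|w\|_{H^n}^2+C\la^{2J-2n-2}.
\]
Splitting frequencies at $|\xi|=M$ gives
\[
M\|w\|_{H^n}^2\leq\|\Lambda^{1/2}w\|_{H^n}^2+CM^{2n+1}\|w\|_{L^2}^2 .
\]
By the choice of $J$ we conclude that $\|w\|_{H^n}\leq C\la$. For small $\la$ this improves the assumption $\|w\|_{H^n}<1$. So $u^\la=u$ exists and is smooth on all of $[0,T]$.

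Since $U-b\,\omega_{\zeta_0}\in\la\A^0$, the first assertion of the theorem follows. For the second, recall that $\zeta=i$ at time $0$. From \eqref{eq: omega},
\[
\|v(0)-b(0)\|_{L^2}^2\leq C_m\rho^{m-1}\la,\qquad\|v(0)-b(0)\|_{H^1}^2\leq C_m\rho^{m-1}\la^{-1}+C .
\]
By interpolation, $\|v(0)-b(0)\|_{H^{1/2}}^2\leq C_m\rho^{m-1}+o(1)$. Finally, $U-v\in\la\A^0$ tends to zero in $H^{1/2}$, by Lemma~\ref{lem: calculus}(a) and interpolation.
\end{proof}

\subsection{Weak--strong stability and the Baire argument}

\begin{lemma}[Weak--strong stability]\label{lem: weak strong}
For every smooth solution $b$ on $[0,T]$ there is $C_b\geq1$ such that every $\Sp^\ell$-valued energy solution $u$ satisfies
\[
\sup_{t\in[0,T]}\|u(t)-b(t)\|_{H^{1/2}}+\|\partial_tu-\partial_tb\|_{L^2_{t,x}}\leq C_b\|u(0)-b(0)\|_{H^{1/2}} .
\]
\end{lemma}

\begin{proof}
Let $w=u-b$, and denote time derivatives by subscripts. We have $b\cdot w=-\frac12|w|^2$, $b_t\cdot u=b_t\cdot w$ and $\Lambda b=q(b)b-b_t$. Therefore
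\[
\mathcal H:=E(w)-\frac12\int q(b)|w|^2=E(u)-E(b)+\langle b_t,w\rangle .
\]
By \eqref{eq: energy inequality} for $u$, and the corresponding equality for $b$,
\[
\mathcal H(t)-\mathcal H(0)\leq\int_0^t\big(-\|w_t\|_{L^2}^2-\langle b_t,w_t\rangle+\langle b_{tt},w\rangle\big).
\]
Testing the equations of $u$ and $b$ with $b_t$ gives $-\langle\Lambda w,b_t\rangle=\langle w_t,b_t\rangle-\int q(u)\,b_t\cdot w$. Since $b_{tt}=-\Lambda b_t+q(b)b_t+q(b)_t\,b$, we arrive at
\[
\mathcal H(t)-\mathcal H(0)\leq-\int_0^t\Big(\|w_t\|_{L^2}^2+\int(q(u)-q(b))\,b_t\cdot w+\frac12\int q(b)_t|w|^2\Big).
\]
By the Cauchy--Schwarz inequality, $|q(u)-q(b)|\leq q(w)+2\sqrt{q(b)q(w)}$. As $|w|\leq2$, the last two spatial integrals are bounded in absolute value by $C\|w\|_{H^{1/2}}^2$.

Let $M=1+\sup q(b)$. Then $\mathcal H+M\|w\|_{L^2}^2$ is comparable to $\|w\|_{H^{1/2}}^2$, and
\[
M\frac d{dt}\|w\|_{L^2}^2\leq\frac12\|w_t\|_{L^2}^2+2M^2\|w\|_{L^2}^2 .
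\]
Adding these estimates and applying Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $(O_j)_{j\geq1}$ enumerate the open balls with rational centre and radius. Let $\mathcal S_j$ be the set of smooth solutions $b$ on $[0,T]$ with the following property: for all $t\in[0,T]$ and $p\in\Sp^1$ there is $x\in O_j$ with $|b(x,t)-p|<1/j$. Each such $b$ is Lipschitz. So there is $\gamma_{b,j}\in(0,1)$ such that
\begin{equation}\label{eq: level}
|\{x\in O_j:|b(x,t)-p|<2/j\}|\geq\gamma_{b,j}^2\qquad\text{for all }t\in[0,T],\ p\in\Sp^1 .
\end{equation}
The set
\[
\mathcal U_j=\bigcup_{b\in\mathcal S_j}\big\{u_0\in\mathcal X_T:C_b\|u_0-b(0)\|_{H^{1/2}}<\gamma_{b,j}/j\big\}
\]
is open in $\mathcal X_T$.

It is also dense. Indeed, let $b$ be any smooth solution, and apply Theorem~\ref{thm: shell} with $B_{2\rho}(x_0)\subset O_j$. On a normal segment $\{|r|\leq\sqrt\la\}$, the map $\omega_{\zeta_0}$ covers all of $\Sp^1$ except an arc of length $O(\sqrt\la)$, while $b$ varies by $O(\sqrt\la)$, uniformly in $t$. Hence $u^\la\in\mathcal S_j$ for small $\la$. Since $m\geq2$, the distance from $u^\la(0)$ to $b(0)$ is as small as we wish if $\rho$ and then $\la$ are chosen small.

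By Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ subset of $\mathcal X_T$. Let $u_0$ belong to it, and choose $b_j\in\mathcal S_j$ as in the definition of $\mathcal U_j$. Then $b_j(0)\to u_0$ in $H^{1/2}$. For fixed $j$, Lemma~\ref{lem: weak strong} gives
\[
\limsup_{i\to\infty}\Big(\sup_t\|b_i-b_j\|_{H^{1/2}}+\|\partial_tb_i-\partial_tb_j\|_{L^2_{t,x}}\Big)\leq C_{b_j}\|u_0-b_j(0)\|_{H^{1/2}}<\frac1j .
\]
So $(b_j)$ converges in these norms to an $\Sp^1$-valued map $u$. In particular $q(b_j)\to q(u)$ in $L^\infty_tL^1_x$, and the equation and the energy identity pass to the limit. By Lemma~\ref{lem: weak strong}, any energy solution with datum $u_0$ is within $1/j$ of $b_j$ for every $j$, so it coincides with $u$. This proves (i).

The same lemma gives $\|u(t)-b_j(t)\|_{L^2}<\gamma_{b_j,j}/j$. By \eqref{eq: level}, the set $\{x\in O_j:|u(x,t)-p|<3/j\}$ then has positive measure, for all $t\in[0,T]$ and $p\in\Sp^1$. Every nonempty open set contains $O_j$ for infinitely many $j$, and (ii) follows.
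\end{proof}

\section{Ginzburg--Landau flows of other orders}

For $s\neq\frac12$ we use a symmetry to keep a wall thin. Its motion is then estimated by the Modica--Mortola argument in the time variable. The slow motion of interfaces in scalar fractional reaction--diffusion equations was studied in \cite{IS}.

\begin{proof}[Proof of Theorem~\ref{thm: GL}]
Since $s<\frac m{m+1}$ and $m\geq2$, we can choose $\beta>\max(2s-1,0)$ and $\gamma>0$ with
\begin{equation}\label{eq: exponents}
\frac\beta{m-2s}<\gamma<\frac{s-\beta}s .
\end{equation}
Write $x=(\varrho e^{i\vartheta},x')\in\C\times\R^{m-2}$, and let $d=\sqrt{(\varrho-2)^2+|x'|^2}-1$. Fix a smooth function $\varphi$ with $\varphi=\pi$ on $(-\infty,-1]$ and $\varphi=0$ on $[1,\infty)$. For an integer $k\geq4$ define
\[
v_k=\big(\cos\varphi(kd),\ \sin\varphi(kd)\,e^{ik\vartheta}\big)\in\Sp^2\subset\R\times\C .
\]
This map is smooth and is constant outside $B_4$. Its gradient is bounded by $Ck$ and is supported in a layer of volume $C/k$. Hence $\|v_k(\cdot+h)-v_k\|_{L^2}^2\leq C\min(k|h|^2,|h|,1)$, which gives $[v_k]_{H^s}^2\leq Ck^\beta$.

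Let $u=(w,f)$ be the unique global smooth solution of \eqref{eq: GL} with datum $v_k$, where $\eps\leq1/k$. The energy identity gives
\begin{equation}\label{eq: GL energy}
[u(t)]_{H^s}^2+\eps^{-2s}\int(1-|u(t)|^2)^2+\int_0^t\|\partial_tu\|_{L^2}^2\leq Ck^\beta .
\end{equation}
Let $\mathsf R$ be the rotation by the angle $\pi/k$ in the variable $\vartheta$. By uniqueness, $f(\mathsf Rx,t)=-f(x,t)$. On $B_4$ we have $|\mathsf Rx-x|\leq4\pi/k$. Comparing $f(x)$ and $f(\mathsf Rx)$ with the mean of $f$ on $B_{4\pi/k}(x)$, we get
\[
\int_{B_4}|f|^2\leq Ck^{-2s}[f]_{H^s}^2\leq Ck^{\beta-2s}.
\]
Let $\Phi(w)=\int_0^w(1-\tau^2)_+\,d\tau$. Since $(1-w^2)_+\leq|1-|u|^2|+|f|$, the last estimate and \eqref{eq: GL energy} yield
\[
\int_{B_4}|\Phi(w(t))-\Phi(w(0))|\leq\int_0^t\int_{B_4}|\partial_tu|\,\big(|1-|u|^2|+|f|\big)\leq C\sqrt t\,k^{\beta-s}.
\]
Initially $w=-1$ on $\{d<-\frac14\}$ and $w=1$ on $\{d>\frac14\}$. By Chebyshev's inequality, both $\{w\leq-\frac12\}$ and $\{w\geq\frac12\}$ keep measure at least $c_m$ in $B_4$ for $t\leq c\,k^{2(s-\beta)}$, where $c>0$ does not depend on $k$ or $\eps$.

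Now let $\rho=k^{-\gamma}$. The map $u(x/\rho,t/\rho^{2s})$ solves \eqref{eq: GL} with parameter $\rho\eps$. Its initial energy is at most $C\rho^{m-2s}k^\beta$, and the measure bounds hold in $B_{4\rho}$ up to the time $c\,\rho^{2s}k^{2(s-\beta)}$. By \eqref{eq: exponents}, as $k\to\infty$ the first quantity tends to $0$ and the second to $+\infty$. We take $k$ large and $\eps_0=\rho/k$.
\end{proof}

\appendix
\section{Calculus of conormal families}\label{app: calculus}

We prove Lemma~\ref{lem: calculus}. We use two observations throughout. First, a fixed linear map which is continuous from $I^{k+N,l+N}$ to $I^{k'+N,l'+N}$ for all $N\geq0$ sends $\A^{k,l}$ to $\A^{k',l'}$. Second, multiplication by a smooth cutoff in $r$ is convolution in $\xi$ with a Schwartz function. It therefore preserves the two-sided symbol bounds, and the choice of $\chi$ plays no role.

\begin{proof}[Proof of (a)]
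The inclusions follow from the definition. The splitting is obtained by applying a smooth partition of unity in $\xi$ to $\widehat{\chi w}$. The norm bounds follow from Fourier inversion and Plancherel's theorem, since $\int\langle\xi\rangle^{-1}\langle\la\xi\rangle^{-1}d\xi\leq C\log(1/\la)$.
\end{proof}

\begin{proof}[Proof of (b)]
Away from $\Sigma$ there is nothing to prove, so we may assume that $w$ and $w'$ are supported in the collar. The symbol bounds for $w$ are equivalent to the bounds with $j=0$, $\alpha=0$ and $N=0$ for all the functions obtained from $w$ by repeatedly applying $r\partial_r$, $\la\partial_r$ and $\partial_{y,t}$. These operators obey the Leibniz rule. So it is enough to bound $\int|\hat w(\eta)||\hat w'(\xi-\eta)|\,d\eta$.

Let $\xi\geq0$, and omit factors $C\la^{-\delta}$, which absorb logarithms.
\begin{itemize}
\item The region $|\eta|\leq\xi/2$ contributes $\langle\xi\rangle^{-k'-1}(1+\langle\xi\rangle^{-k}+\langle\xi\rangle^{-l})$.
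\item The region $|\xi-\eta|\leq\xi/2$ contributes $\langle\xi\rangle^{-k-1}(1+\langle\xi\rangle^{-k'}+\langle\xi\rangle^{-l'})$.
\item In the remaining region, $\eta$ and $\xi-\eta$ have opposite signs and comparable size. It contributes $\int_{\xi/2}^\infty\langle\eta\rangle^{-p-2}\langle\la\eta\rangle^{-1}d\eta$, which is bounded by $\langle\xi\rangle^{-p-1}$ because $p\geq-1$.
\end{itemize}
This gives the exponent $n_+$. The case $\xi\leq0$ is symmetric.

For the exponential, note that $\|w\|_*=\sup\langle\xi\rangle^2|\hat w|$ satisfies $\|ww'\|_*\leq C\|w\|_*\|w'\|_*$. The class $\A^1$ is described near $\Sigma$ by this norm and the derivations above. Expanding $e^{i\phi}$ in its power series and using the Leibniz rule gives the claim.
\end{proof}

\begin{proof}[Proof of (c)]
Up to an operator mapping $H^{-\infty}$ to $H^\infty$, $\Lambda$ is a classical pseudodifferential operator of order one. For smooth $f$ supported in the collar, the stationary phase expansion reads
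\[
\Lambda(e^{ir\xi}f)\sim e^{ir\xi}\big(|\xi|f+P_0^\pm f+|\xi|^{-1}P_1^\pm f+\cdots\big)\qquad\text{as }\xi\to\pm\infty,
\]
where the $P_j^\pm$ are differential operators. Apply this twice, and compare with
\[
-\Delta(e^{ir\xi}f)=e^{ir\xi}\big(\xi^2f-2i\xi(\nu\cdot\nabla+c)f-\Delta f\big).
\]
We find $P_0^+=-i(\nu\cdot\nabla+c)$. Hence, in the sense of symbols,
\[
e^{-ir\xi}B(e^{ir\xi}f)=\begin{cases}O(\xi^{-1})&\text{as }\xi\to+\infty,\\ 2|\xi|f+O(1)&\text{as }\xi\to-\infty.\end{cases}
\]
We integrate this against the symbol of a conormal distribution, and remove the dependence of the amplitude on $r$ as in \cite[Section 18.2]{Hormander}. This shows that $B\colon I^{k,l}\to I^{k+1,l-1}$ is continuous, and that on negative frequencies $B$ multiplies the symbol by $2|\xi|$ up to a term of lower order.

For the second claim, divide the symbol of $f$ by $2|\xi|$ on $\{\xi\leq-1\}$, with a smooth cutoff. This gives $g\in\A^{\infty,1}$ with $Bg-f\in\A^1$. Then replace $g$ by $g-\chi g_\Sigma$, noting that $\chi g_\Sigma\in\A^\infty$.
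\end{proof}

\begin{proof}[Proof of (d)]
Write $I^k=I^{k,k}$. We have
\[
L_b\psi=\Lambda\psi+\Re(\bar b[\Lambda,b]\psi)-q(b)\psi .
\]
So $L_b-\langle D\rangle$ has order zero: it is bounded on each $H^\sigma$, and it preserves each $I^k$ \cite[Section 18.2]{Hormander}. Extend its coefficients smoothly to the interval $[-1,T]$. Extend $f$ to this interval by a fixed Seeley extension operator, so that it vanishes near $t=-1$. Let $Sf$ be the solution of $\partial_t\psi+L_b\psi=f$ with $\psi(-1)=0$. By Duhamel's formula, $S$ is continuous from $C^\infty_tH^\sigma$ to itself for every $\sigma$.

We claim that $S\colon I^k\to I^{k+1}$ is continuous, which proves (d). Write $\partial_t+L_b=\langle D\rangle+P$, where $P$ preserves each $I^k$. For $M\geq1$ set
\[
S_Mf=\sum_{j<M}(-\langle D\rangle^{-1}P)^j\langle D\rangle^{-1}f\in I^{k+1}.
\]
This function vanishes near $t=-1$ and solves the equation up to an error in $I^{k+M}\subset C^\infty_tH^{k+M}$. Hence $Sf-S_Mf\in C^\infty_tH^{k+M}$, with continuous dependence on $f$. Any given seminorm of $I^{k+1}$ is controlled by a seminorm of this space once $M$ is large.
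\end{proof}

\begin{proof}[Proof of (e)]
Modulo $\A^\infty$ we have $Z=\chi/(r+\la\zeta)$. The Fourier transform of $1/(r+\la\zeta)$ is $-2\pi i\,e^{i\la\zeta\xi}\mathbf 1_{\{\xi>0\}}$, and $\Im\zeta$ is bounded below by a positive constant. Thus $Z\in\A^{-1,\infty}$.

Let $f\in\A^1$. Then $f_\Sigma=\frac1{2\pi}\int\widehat{\chi f}\,d\xi\in\A^\infty(\Sigma)$. Put $g=\chi(f-f_\Sigma)/r$. Then $i\partial_\xi\hat g$ is the Fourier transform of $\chi(f-f_\Sigma)$. Integrating from $+\infty$ when $\xi\geq0$, and from $-\infty$ when $\xi\leq0$, we get $g\in\A^0$. Consequently
\[
(f-f_\Sigma)\bar Z=g\,(1-\la\bar\zeta\bar Z)\in\A^0 .
\]

Finally, let $f\in\A^{0,\infty}$. Write $f=f_0+\chi f_1$, where $f_0\in\A^\infty$ and $f_1=\int e^{ir\xi}\sigma\,d\xi$, with $\sigma$ supported in $\{\xi\geq1\}$ and obeying the symbol bounds of $\A^0$. The previous paragraph applies to $f_0$. The function $f_1$ extends holomorphically to $\{\Im r>0\}$. Its value at the pole $r=-\la\bar\zeta$ is
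\[
h_1=\int e^{-i\la\bar\zeta\xi}\sigma\,d\xi\in\A^\infty(\Sigma).
\]
The Fourier transform of $(f_1-h_1)/(r+\la\bar\zeta)$ vanishes for $\xi<0$. For $\xi>0$ it equals $2\pi i\int_\xi^\infty e^{i\la\bar\zeta(\xi-\eta)}\sigma(\eta)\,d\eta$, which is $O(\la^{-\delta})$ together with its derivatives in $(y,t)$. After multiplication by a cutoff in $r$, the transform therefore decays rapidly as $\xi\to-\infty$. By (b), the function $(\chi f_1-h_1)\bar Z$ lies in $\A^{-1}$, so it lies in $\A^{-1,\infty}$. We take $h=(f_0)_\Sigma+h_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} N.~D. Alikakos, P.~W. Bates and X.~Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Ration. Mech. Anal. 128 (1994).

\bibitem{BC} M.~Badran and G.~Cozzi, \emph{Uniform small energy regularity for fractional geometric problems}, arXiv:2605.06128.

\bibitem{BKL} B.~K. Berntson, R.~Klabbers and E.~Langmann, \emph{Multi-solitons of the half-wave maps equation and Calogero--Moser spin-pole dynamics}, J. Phys. A 53 (2020).

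\bibitem{CS} Y.~Chen and M.~Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989).

\bibitem{DLR} F.~Da Lio and T.~Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres}, Anal. PDE 4 (2011).

\bibitem{dMS} P.~de Mottoni and M.~Schatzman, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem{DHSW} H.~Du, T.~Huang, A.~Schikorra and C.~Wang, \emph{Partial regularity of heat flow of fractional harmonic maps to spheres}, arXiv:2610.29191.

\bibitem{DS} E.~Dumas and F.~Sueur, \emph{On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall--magneto-hydrodynamic equations}, Comm. Math. Phys. 330 (2014).

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

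\bibitem{HSSW} A.~Hyder, A.~Segatti, Y.~Sire and C.~Wang, \emph{Partial regularity of the heat flow of half-harmonic maps and applications to harmonic maps with free boundary}, Comm. Partial Differential Equations 47 (2022).

\bibitem{IS} C.~Imbert and P.~E. Souganidis, \emph{Phasefield theory for fractional diffusion-reaction equations and applications}, preprint, 2009.

\bibitem{KNS} K.~Kim, S.~Nowak and Y.~Sire, \emph{Fine regularity of fractional harmonic maps and applications}, arXiv:2602.15715.

\bibitem{MPS} V.~Millot, M.~Pegon and A.~Schikorra, \emph{Partial regularity for fractional harmonic maps into spheres}, Arch. Ration. Mech. Anal. 242 (2021).

\bibitem{MS} V.~Millot and Y.~Sire, \emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015).

\bibitem{Riviere} T.~Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. 175 (1995).

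\bibitem{SSW} A.~Schikorra, Y.~Sire and C.~Wang, \emph{Weak solutions of geometric flows associated to integro-differential harmonic maps}, Manuscripta Math. 153 (2017).

\bibitem{SWZ} Y.~Sire, J.~Wei and Y.~Zheng, \emph{Infinite time blow-up for half-harmonic map flow from $\mathbb R$ into $\mathbb S^1$}, Amer. J. Math. 143 (2021).

\bibitem{Struwe88} M.~Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988).

\bibitem{Struwe24} M.~Struwe, \emph{Plateau flow or the heat flow for half-harmonic maps}, Anal. PDE 17 (2024).

\bibitem{Wettstein} J.~Wettstein, \emph{Uniqueness and regularity of the fractional harmonic gradient flow in $S^{n-1}$}, Nonlinear Anal. 214 (2022).

\end{thebibliography}

\end{document}
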